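# A short proof of weighted well-posedness for elliptic problems with Uhlenbeck structure in convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mengesha, Otárola and Salgado proved that monotone elliptic equations which are linear at infinity are well posed in $A_p$-weighted Sobolev spaces on convex polytopes in two and three dimensions. We give a short proof from textbook facts, valid on every bounded convex domain in every dimension. The solution is constructed directly, as the fixed point of a contraction plus a correction of finite energy. The required linear estimate is proved in full, from one barrier and one covering argument.

## 1. The theorem and its history

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be bounded, open and convex, with diameter $D$. We consider

$$-\operatorname{div}a(x,\nabla u)=-\operatorname{div}f+g\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega. \tag{1}$$

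All equations are understood in the sense of distributions. The hypotheses on $a:\Omega\times\mathbb R^d\to\mathbb R^d$ are those of [MOS]. There are $\alpha,\Lambda>0$ and a continuous symmetric matrix field $A$ on $\overline\Omega$ such that, for almost every $x$:

- **(A)** $a$ is a Carathéodory map: measurable in $x$ and continuous in $\xi$.
- **(B)** $a(x,\xi)\cdot\xi\ge\alpha|\xi|^2$.
- **(C)** $|a(x,\xi)|\le\Lambda|\xi|$.
- **(D)** $(a(x,\xi)-a(x,\zeta))\cdot(\xi-\zeta)>0$ for $\xi\ne\zeta$.
- **(E), (F)** For every $\varepsilon>0$ there is $N>0$, independent of $x$, such that for $|\xi|\ge N$,
$$|a(x,\xi)-A(x)\xi|\le\varepsilon|\xi|,\qquad |\partial_\xi a(x,\xi)-A(x)|\le\varepsilon.$$

In [MOS] the matrices in (E) and (F) are introduced separately, but integrating (F) along rays shows that they coincide. Letting $|\xi|\to\infty$ in (B) and (C) gives $\alpha I\le A\le\Lambda I$.

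Write $\langle F\rangle_B$ for the Lebesgue average of $F$ over a ball $B$. A weight $\omega$ on $\mathbb R^d$ belongs to $A_p$ if
$$[\omega]_{A_p}=\sup_B\,\langle\omega\rangle_B\,\langle\omega^{-1/(p-1)}\rangle_B^{p-1}<\infty.$$
Put $\omega(E)=\int_E\omega$ and $L^p_\omega=L^p(\Omega,\omega\,dx)$. Let $W^{1,p}_0(\omega)$ be the closure of $C_c^\infty(\Omega)$ in the norm $\|u\|_{L^p_\omega}+\|\nabla u\|_{L^p_\omega}$.

**Theorem 1.** *Assume (A)–(F), and let $1<p<\infty$ and $\omega\in A_p$. For every vector field $f\in L^p_\omega$ and every $g\in L^p_\omega$, problem (1) has a solution $u\in W^{1,p}_0(\omega)$. It is the only solution in the larger class $\bigcup_{q>1}W^{1,q}_0(\Omega)$, and*

$$\|\nabla u\|_{L^p_\omega}\le C\big(\omega(\Omega)^{1/p}+\|f\|_{L^p_\omega}+\|g\|_{L^p_\omega}\big), \tag{2}$$

*where $C$ depends only on $d,p,D,a$ and $[\omega]_{A_p}$. If $a(x,\xi)=A(x)\xi$, the term $\omega(\Omega)^{1/p}$ can be omitted.*

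For polytopes with $d\in\{2,3\}$, this is the main theorem of [MOS, §4], together with its linear case [MOS, §3]. There, (2) is written with $1$ in place of $\omega(\Omega)^{1/p}$, which corresponds to the normalization $\omega(\Omega)=1$. Section 5.2 shows that some such normalization is necessary.

### Previous proofs

The linear part of the proof in [MOS] starts from the weighted estimate for the Laplacian in [DDO]. It then uses a partition of unity, $W^{2,2}$ regularity, the $W^{1,q}$ theory of [AK], Green function bounds, and a uniqueness theorem of Brezis. The linear result is also contained in earlier work of Yang, Yang and Yuan [YYY, Corollary 1.11]. They treat convex domains in all dimensions, and rougher coefficients, using reverse Hölder inequalities and Shen's real-variable method.

The nonlinear part of [MOS] follows Bulíček, Diening and Schwarzacher [BDS], who treated $C^1$ domains. An a priori estimate is obtained by extrapolation and by weights built from the solution. The data are then approximated, and the limit is identified by a weighted biting div–curl lemma. That lemma rests on Chacon's biting lemma and a weighted Lipschitz truncation.

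The shortest previous route to Theorem 1 that I know combines one of these linear theorems with the argument of [BDS].

### What is new

The contribution is the proof, chiefly the construction in Section 4. We split $a$ into a linear part, a part with small Lipschitz constant, and a bounded part. Without the bounded part, the problem is solved by a contraction. Restoring it requires only an $H^1_0$ correction, however singular the data are, and the classical Browder–Minty theorem supplies that correction. The same contraction gives the estimate and uniqueness.

Thus we need no extrapolation, auxiliary weights, Lipschitz truncation, biting lemma or div–curl lemma.

Section 3 proves the linear estimate without Green functions, singular integrals or a partition of unity. It is a streamlined form of the good-$\lambda$ method of Caffarelli–Peral [CP] and Shen [S1, S2]. One lemma is applied twice, and all comparison problems are posed on $\Omega$ itself.

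Other ideas also have precedents. Barriers on convex domains are classical; see [GW]. The contraction is in the spirit of Campanato's near operators. Replacing an asymptotically regular operator by a regular one is used for gradient estimates in [BOW]. Proving uniqueness by showing that a difference of solutions has finite energy is the strategy of [BDS].

We use (F) for existence as well as uniqueness. It is a hypothesis of the theorem in [MOS], but we do not recover the existence result without (F) in [BDS].

## 2. Standard tools

Functions on $\Omega$ are extended by zero. Balls are open, $tB$ is the concentric dilate of $B$, and $M$ is the uncentered Hardy–Littlewood maximal operator.

We use basic facts about Sobolev spaces and harmonic functions [GT], the Vitali covering lemma, and the weak $(1,1)$ bound for $M$. We also use three properties of a weight $\omega\in A_p$ [Du, Chapter 7]. All constants and exponents in them depend only on $d,p,[\omega]_{A_p}$.

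- **(W1)** $M$ is bounded on $L^p(\mathbb R^d,\omega\,dx)$.
- **(W2)** There is $\theta>0$ such that $\omega(E)\le C(|E|/|B|)^\theta\omega(B)$ for every ball $B$ and measurable $E\subset5B$.
- **(W3)** There is $q$ with $1<q<\min(p,2)$ and $[\omega]_{A_{p/q}}\le C$. By Hölder's inequality, $L^p_\omega$ then embeds in $L^q(\Omega)$.

Finally, we use the Browder–Minty theorem [R, Chapter 2] in the following form.

- **(BM)** Let $c(x,\xi)$ be Carathéodory and monotone in $\xi$, with $|c(x,\xi)|\le C(1+|\xi|)$ and $c(x,\xi)\cdot\xi\ge C^{-1}|\xi|^2-C$. Then some $w\in H^1_0(\Omega)$ satisfies $\operatorname{div}c(x,\nabla w)=0$.

**Removing $g$.** Summing over dyadic annuli gives

$$\int_\Omega\frac{|g(y)|}{|x-y|^{d-1}}\,dy\le C_d\,D\,Mg(x),\qquad x\in\Omega. \tag{3}$$

The field $G(x)=-|S^{d-1}|^{-1}\int_\Omega (x-y)|x-y|^{-d}g(y)\,dy$ satisfies $-\operatorname{div}G=g$. By (3) and (W1), $\|G\|_{L^p_\omega}\le C\|g\|_{L^p_\omega}$. Replacing $f$ by $f+G$, we assume from now on that $g=0$.

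**Lemma 2.** *If $\omega\in A_p$, $u\in W^{1,1}_0(\Omega)$ and $\nabla u\in L^p_\omega$, then $u\in W^{1,p}_0(\omega)$.*

*Proof.* We have $|u(x)|\le C\int_\Omega|\nabla u(y)||x-y|^{1-d}dy$ almost everywhere [GT, Lemma 7.14]. So $u\in L^p_\omega$, by (3) and (W1).

Take $0\le\phi\in C_c^\infty(\Omega)$ with integral $1$, and put
$$u_t(x)=\int u\big(x+t(x-z)\big)\phi(z)\,dz,\qquad 0<t<1.$$
This function is smooth. It is supported in $(\overline\Omega+t\operatorname{supp}\phi)/(1+t)$, which by convexity is a compact subset of $\Omega$. On $\Omega$ we have $|u_t|\le CMu$ and $|\nabla u_t|\le CM(\nabla u)$. As $t\to0$, $u_t\to u$ and $\nabla u_t\to\nabla u$ at Lebesgue points. Dominated convergence finishes the proof. ∎

## 3. The linear estimate

**Lemma 3.** *Let $A_0$ be a constant symmetric matrix with $\alpha I\le A_0\le\Lambda I$. Let $x\in\Omega$ and $R>0$. If $h\in H^1_0(\Omega)$ satisfies $\operatorname{div}(A_0\nabla h)=0$ in $\Omega\cap B(x,R)$, then*
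$$|\nabla h(x)|\le C(d,\Lambda/\alpha)\,\langle|\nabla h|\rangle_{B(x,R)}.$$

*Proof.* The map $A_0^{-1/2}$ preserves convexity. It sends $B(x,R)$ to an ellipsoid containing a concentric ball of comparable volume. After this change of variables and a dilation, we may assume that $A_0=I$ and $R=3$.

Let $\delta=\operatorname{dist}(x,\partial\Omega)$. If $\delta\ge1/2$, apply the mean value property to $\nabla h$ on $B(x,1/2)$.

Otherwise, put the origin at a boundary point nearest to $x$. By convexity we can rotate so that $\Omega\subset\{y_d>0\}$. Write $B_r=B(0,r)$, and note that $B_2\subset B(x,3)$.

For $0\le\varphi\in C_c^\infty(B_2)$, test the equation with $\varphi h/\sqrt{h^2+\epsilon^2}$ and let $\epsilon\to0$. This gives $\int\nabla|h|\cdot\nabla\varphi\le0$, so $|h|$ is subharmonic in $B_2$. It also vanishes on the lower half of $B_2$. The sub-mean value inequality and Poincaré's inequality therefore give
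$$m:=\operatorname*{ess\,sup}_{B_1}|h|\le C\int_{B_2}|h|\le C\int_{B_2}|\nabla h|.$$

The polynomial $\psi(y)=|y|^2+d\,y_d(1-y_d)$ is harmonic. On the boundary of the upper half ball $B_1^+$, it is nonnegative on the flat part and at least $1$ on the curved part. By the weak maximum principle,
$$|h(y)|\le m\psi(y)\le(d+1)m|y|\qquad\text{in }B_1^+.$$
Since $B(x,\delta)\subset\Omega\cap B_{2\delta}\subset B_1^+$, the interior gradient estimate for harmonic functions yields
$$|\nabla h(x)|\le\frac d\delta\sup_{B(x,\delta)}|h|\le2d(d+1)m.\qquad∎$$

For a vector field $f\in L^2$, define $T_Af=\nabla u$, where $u\in H^1_0(\Omega)$ is the Lax–Milgram solution of $\operatorname{div}(A\nabla u-f)=0$. The operator $T_A$ is self-adjoint on $L^2$, with norm at most $1/\alpha$.

Let $\mathcal A$ consist of the field $A$ and the constant matrices $A(y)$, $y\in\Omega$. For $1<q\le2$, consider the statement

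$$\|T_{A'}f\|_{L^q}\le C_q\|f\|_{L^q}\qquad\text{for all }A'\in\mathcal A,\ f\in L^2. \tag{$P_q$}$$

**Lemma 4.** *Suppose $(P_q)$ holds. Let $s>1$ and $\omega\in A_s$. Then*
$$\|T_{A'}f\|_{L^{qs}_\omega}\le C\|f\|_{L^{qs}_\omega}\qquad\text{for all }A'\in\mathcal A,\ f\in L^2\cap L^{qs}_\omega.$$
*The constant depends only on $d,q,s,C_q,[\omega]_{A_s},\Lambda/\alpha,D$ and the modulus of continuity of $A$.*

*Proof.* We write the proof for $A'=A$; it applies verbatim to the constant members of $\mathcal A$. Put $\nabla u=T_Af$, $U=|\nabla u|^q$ and $F=|f|^q$.

Let $\eta\in(0,1)$, to be fixed later. Choose $\rho>0$ such that $|A(y)-A(z)|^q\le\eta$ whenever $|y-z|\le16\rho$. Set $\gamma=\eta\,(7+D/\rho)^{-d}$. For $\lambda>0$ and $K>1$, let
$$O=\{MU>\lambda\},\qquad E=\{MU>K\lambda,\ MF\le\gamma\lambda\}.$$
We claim that, for suitable $K$ and $C$ independent of $\eta$ and $\lambda$,

$$\omega(E)\le C\eta^\theta\omega(O). \tag{4}$$

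*Covering.* The set $O$ is open and bounded, and it contains $E$. Apply Vitali's lemma to the balls $B(x,\operatorname{dist}(x,O^c))$, $x\in E$. We obtain countably many disjoint balls in $O$ whose fivefold dilates cover $E$.

Fix one of them, $B=B(x,r)$. For $t>1$, the ball $tB$ contains both $x\in E$ and a point outside $O$. Hence

$$\langle U\rangle_{tB}\le\lambda,\qquad\langle F\rangle_{tB}\le\gamma\lambda\qquad(t>1). \tag{5}$$

*Decomposition.* We find $V\ge0$ such that

$$U\le C_1\lambda+V\ \text{ a.e. on }7B,\qquad\int V\le C\eta\lambda|B|, \tag{6}$$

with constants independent of $\eta$. If $7B$ misses $\Omega$, take $V=0$. Assume then that $7B$ meets $\Omega$.

If $r>\rho$, then $\Omega\subset(7+D/\rho)B$. By $(P_q)$, (5) and the choice of $\gamma$, we have $\int U\le C\int F\le C\eta\lambda|B|$. So $V=U$ works.

If $r\le\rho$, let $A_0$ be the value of $A$ at a point of $\Omega\cap7B$. Define $v\in H^1_0(\Omega)$ by
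$$\nabla v=T_{A_0}\Big(\mathbf 1_{8B}\big(f+(A_0-A)\nabla u\big)\Big).$$
By $(P_q)$ and (5),
$$\int|\nabla v|^q\le C\int_{8B}(F+\eta U)\le C\eta\lambda|B|.$$
The function $h=u-v\in H^1_0(\Omega)$ satisfies $\operatorname{div}(A_0\nabla h)=0$ in $\Omega\cap8B$. Lemma 3, applied with radius $r$ at each point of $\Omega\cap7B$, gives
$$|\nabla h|^q\le C\langle|\nabla h|^q\rangle_{8B}\le C\langle U+|\nabla v|^q\rangle_{8B}\le C\lambda\qquad\text{on }\Omega\cap7B.$$
Thus (6) holds with $V=2^q|\nabla v|^q$.

*Proof of (4).* Consider a ball of radius $r'$ that meets $5B$. If $r'\le r$, it lies in $7B$. If $r'>r$, it lies in $B(x,7r')$, so by (5) the average of $U$ over it is at most $7^d\lambda$. Consequently
$$MU\le\max\{7^d\lambda,\ C_1\lambda+MV\}\qquad\text{on }5B.$$
Take $K=7^d+C_1$. Then $E\cap5B\subset\{MV>\lambda\}$, and the weak $(1,1)$ bound gives $|E\cap5B|\le C\eta|B|$. By (W2), $\omega(E\cap5B)\le C\eta^\theta\omega(B)$. Summing over the disjoint balls proves (4).

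*Integration.* Fix $\eta$ so that $C\eta^\theta\le\frac12K^{-s}$ in (4). For every $\lambda>0$,
$$\omega\{MU>K\lambda\}\le\tfrac12K^{-s}\omega\{MU>\lambda\}+\omega\{MF>\gamma\lambda\}.$$
Let $J(\tau)=\int_{\mathbb R^d}\min(MU,\tau)^s\omega$. Since $U$ is integrable with bounded support, $\min(MU,\tau)$ is at most a multiple of $M\mathbf 1_\Omega$. So $J(\tau)<\infty$ by (W1).

Multiply the last display by $sK^s\lambda^{s-1}$ and integrate over $0<\lambda<\tau$. This gives
$$J(\tau)\le J(K\tau)\le\tfrac12J(\tau)+(K/\gamma)^s\int_{\mathbb R^d}(MF)^s\omega.$$
Absorb $\frac12J(\tau)$, let $\tau\to\infty$, and use $U\le MU$ and (W1). We obtain $\int U^s\omega\le C\int F^s\omega$. ∎

**Proposition 5.** *The operator $T=T_A$ extends to $\bigcup_{q>1}L^q(\Omega)$, with the following properties.*

1. *For $1<q<\infty$ and $f\in L^q$, the equation $\operatorname{div}(A\nabla u-f)=0$ has exactly one solution $u\in W^{1,q}_0(\Omega)$, and $\nabla u=Tf$.*
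2. *For $1<p<\infty$ and $\omega\in A_p$, $T$ is bounded on $L^p_\omega$. Its norm is bounded in terms of $d,p,D,A$ and $[\omega]_{A_p}$.*

*Proof.* We know $(P_2)$. Lemma 4 with $q=2$ and $\omega=1$ bounds the operators $T_{A'}$, uniformly in $A'\in\mathcal A$, on each $L^t$ with $2<t<\infty$. By self-adjointness, $(P_q)$ holds for all $1<q\le2$. Hence $T$ extends by continuity to every $L^q$, and this gives existence in part 1.

For part 2, take $q$ from (W3) and apply Lemma 4 again, now with $s=p/q$. This gives the bound for bounded $f$. Such fields are dense in $L^p_\omega$, which embeds in $L^q$, so part 2 follows.

For uniqueness, let $u\in W^{1,q}_0$ satisfy $\operatorname{div}(A\nabla u)=0$. Given a bounded field $H$, write $TH=\nabla z$ with $z\in H^1_0$. Then $\nabla z\in L^{q'}$, so $z\in W^{1,q'}_0$ by Lemma 2. Each of $u,z$ is therefore an admissible test function in the equation for the other, and
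$$\int H\cdot\nabla u=\int A\nabla z\cdot\nabla u=0.$$
Since $H$ is arbitrary, $u=0$. ∎

Together with Lemma 2, this proves the linear case of Theorem 1.

## 4. Proof of Theorem 1

Take $q$ from (W3), so that $L^p_\omega$ and $L^2$ are both contained in $L^q$. Let $L\ge1/\alpha$ bound the norm of $T$ on these three spaces. We often suppress the variable $x$.

**Splitting the nonlinearity.** Take $N$ from (E), (F) with $\varepsilon=1/(10L)$. Choose a smooth $\chi:\mathbb R^d\to[0,1]$ that vanishes near $\{|\xi|\le N\}$, equals $1$ for $|\xi|\ge2N$, and satisfies $|\nabla\chi|\le2/N$. Put
$$\ell(\xi)=\chi(\xi)\big(a(\xi)-A\xi\big),\qquad b(\xi)=\big(1-\chi(\xi)\big)\big(a(\xi)-A\xi\big).$$
Then $\ell(0)=0$ and $|\partial_\xi\ell|\le\varepsilon+(2/N)(2N\varepsilon)=5\varepsilon$. Thus

$$a(\xi)=A\xi+\ell(\xi)+b(\xi),\qquad \operatorname{Lip}_\xi\ell\le\frac1{2L}\le\frac\alpha2,\qquad|b|\le\beta:=4\Lambda N. \tag{7}$$

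**The contraction.** We use the following observation three times.

> **(∗)** Let $\sigma(x,\xi)$ be Carathéodory, with $\sigma(x,0)=0$ and $\operatorname{Lip}_\xi\sigma\le1/(2L)$. Let $Y$ be $L^p_\omega$ or $L^2$, and let $H\in Y$. Then the equation $Z=T(H-\sigma(Z))$ has exactly one solution in $L^q$. This solution lies in $Y$, and $\|Z\|_Y\le2L\|H\|_Y$.

Indeed, $Z\mapsto T(H-\sigma(Z))$ is a contraction on both $Y$ and $L^q$. The two fixed points coincide because $Y\subset L^q$. Finally, $\|Z\|_Y\le L\|H\|_Y+\frac12\|Z\|_Y$.

**Existence.** By (∗) and Proposition 5, there is $v\in W^{1,q}_0$ with $\nabla v=T(f-\ell(\nabla v))$. That is,

$$\operatorname{div}\big(A\nabla v+\ell(\nabla v)\big)=\operatorname{div}f. \tag{8}$$

Define
$$c(x,\xi)=a\big(x,\nabla v(x)+\xi\big)-A(x)\nabla v(x)-\ell\big(x,\nabla v(x)\big).$$
This map is Carathéodory, and it is monotone by (D). By (7),
$$|c(x,\xi)-A(x)\xi|\le\tfrac\alpha2|\xi|+\beta.$$
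The possibly singular field $\nabla v$ does not appear in this bound. So $c$ has the growth and coercivity required in (BM), and there is $w\in H^1_0$ with $\operatorname{div}c(\nabla w)=0$. Adding (8) shows that $u=v+w\in W^{1,q}_0$ solves (1).

**The estimate.** Let $u\in W^{1,q}_0$ be any solution. By (7) and Proposition 5,

$$\nabla u=T\big(f-b(\nabla u)-\ell(\nabla u)\big). \tag{9}$$

Since $b$ is bounded, $H=f-b(\nabla u)$ lies in $L^p_\omega$. By (∗), $\nabla u\in L^p_\omega$ and
$$\|\nabla u\|_{L^p_\omega}\le2L\big(\|f\|_{L^p_\omega}+\beta\,\omega(\Omega)^{1/p}\big).$$
Lemma 2 gives $u\in W^{1,p}_0(\omega)$. Both $L$ and $\beta$ depend only on $d,p,D,a,[\omega]_{A_p}$, so (2) is proved.

**Uniqueness.** Let $u_1,u_2$ be solutions in $\bigcup_{t>1}W^{1,t}_0$. After decreasing $q$, and choosing $L$ and (7) accordingly, we may assume that both lie in $W^{1,q}_0$. By (9), $Z=\nabla(u_1-u_2)$ satisfies $Z=T(H-\sigma(Z))$ with
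$$H=b(\nabla u_2)-b(\nabla u_1),\qquad\sigma(\xi)=\ell(\nabla u_2+\xi)-\ell(\nabla u_2).$$
The field $H$ is bounded, so (∗) gives $Z\in L^2$. By Lemma 2, $u_1-u_2\in H^1_0$.

By (7), the divergence-free field $a(\nabla u_1)-a(\nabla u_2)$ is bounded in modulus by $(\Lambda+\alpha)|Z|+2\beta\in L^2$. We may therefore test it with $u_1-u_2$:
$$\int_\Omega\big(a(\nabla u_1)-a(\nabla u_2)\big)\cdot(\nabla u_1-\nabla u_2)=0.$$
By (D), $u_1=u_2$. This completes the proof of Theorem 1. ∎

## 5. Two complements

Nothing in this section is needed for Theorem 1.

### 5.1. Finite elements

The splitting (7) also proves the convergence theorem of [MOS, §5.3], with strong convergence in place of weak convergence along a subsequence.

Let $\Omega$ be a convex polytope with $d\in\{2,3\}$, and put $X=L^p_\omega$. Let $V_h\subset W^{1,\infty}_0(\Omega)$ be the lowest-order Lagrange spaces on quasiuniform meshes. As in [MOS], we quote the stability of the Ritz projection $R_h$ of the Laplacian [DRS, Corollary 3.6]:
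$$\|\nabla R_hw\|_X\le C_R\|\nabla w\|_X\qquad\text{for all }w\in W^{1,p}_0(\omega)\text{ and all }h.$$
Let $C_\Delta$ bound $T_I$ on $X$. We assume the small oscillation condition of [MOS], namely $2C_\Delta C_R(1-\alpha/\Lambda)\le1$.

**Corollary 6.** *The Galerkin solutions $u_h\in V_h$ of (1) satisfy (2) with a constant independent of $h$, and $\nabla u_h\to\nabla u$ in $X$.*

*Proof.* The $u_h$ exist and are unique by (A)–(D) and the finite-dimensional Browder–Minty theorem.

The $L^2$-orthogonal projection $P_h$ onto $\nabla V_h$ satisfies $P_hH=\nabla R_hw$, where $\nabla w=T_IH$. So its norm on $X$ is at most $C_\Delta C_R$. Define $T_hH\in\nabla V_h$ by $P_h(AT_hH-H)=0$. The identity
$$T_hH=P_h\big((I-A/\Lambda)T_hH+H/\Lambda\big)$$
shows that $T_h$ has norm at most $2C_\Delta C_R/\Lambda$ on $X$. For every $\varphi_h\in V_h$,
$$T_hH-TH=(T_hA-\mathrm{Id})(TH-\nabla\varphi_h).$$
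Hence $T_hH\to TH$ in $X$, by Lemma 2 and interpolation of smooth functions.

Choose (7) with an $L$ that also bounds all the $T_h$ on $X$. The identity $\nabla u_h=T_h(f-b(\nabla u_h)-\ell(\nabla u_h))$ gives the uniform estimate.

By contraction, define $z_h\in V_h$ through $\nabla z_h=T_h(f-b(\nabla u)-\ell(\nabla z_h))$. Put $Z_h=\nabla(u_h-z_h)$. Subtracting the fixed-point equations gives
$$\|\nabla z_h-\nabla u\|_X\le2\big\|(T_h-T)\big(f-b(\nabla u)-\ell(\nabla u)\big)\big\|_X\to0$$
and

$$\|Z_h\|_X\le2L\|b(\nabla u_h)-b(\nabla u)\|_X. \tag{10}$$

Let $m_h=(a(\nabla u_h)-a(\nabla z_h))\cdot Z_h\ge0$. By (7) and the two discrete equations,
$$m_h\ge\tfrac\alpha2|Z_h|^2-2\beta|Z_h|,\qquad\int m_h=\int\big(b(\nabla u)-b(\nabla z_h)\big)\cdot Z_h.$$
It follows that $Z_h$ is bounded in $L^2$.

Every sequence $h\to0$ has a subsequence along which $\nabla z_h\to\nabla u$ almost everywhere. Along it, $b(\nabla z_h)\to b(\nabla u)$ in $L^2$, so $\int m_h\to0$. Pass to a further subsequence with $m_h\to0$ almost everywhere.

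At almost every point, $Z_h$ is then bounded, and each of its limit points $\zeta$ satisfies $(a(\nabla u+\zeta)-a(\nabla u))\cdot\zeta=0$. By (D), $\zeta=0$. Thus $\nabla u_h\to\nabla u$ almost everywhere, and the right side of (10) tends to zero by dominated convergence. As the initial sequence was arbitrary, $\nabla u_h\to\nabla u$ in $X$. ∎

### 5.2. The constants

Our statement differs from the wording of [MOS] in two respects. We have $\omega(\Omega)^{1/p}$ rather than $1$ in (2). Also, our linear constant depends on the modulus of continuity of $A$, not only on $\alpha$ and $\Lambda$. Serrin's example [Se] shows that both changes are necessary.

Let $\Omega=(-1,1)^2$, $p=5/4$ and $S(x)=I+3\,x\otimes x/|x|^2$. The function $z_0=x_1|x|^{-3/2}$ lies in $W^{1,p}\setminus H^1$. A computation in polar coordinates gives $\operatorname{div}(S\nabla z_0)=0$ away from the origin. The equation holds across the origin too: by oddness, the flux through $|x|=\epsilon$ against a test function is $O(\epsilon^{1/2})$.

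Subtracting the $H^1$ solution with the same trace, we get $0\ne z\in W^{1,p}_0$ with $\operatorname{div}(S\nabla z)=0$. Letting $\varphi\to z$ shows that no inequality

$$\|\nabla\varphi\|_{L^p}\le C\|S\nabla(\varphi-z)\|_{L^p}\qquad\text{for all }\varphi\in C_c^\infty(\Omega) \tag{11}$$

can hold.

Let $S_k$ be mollifications of $S$. Then $\varphi$ solves the linear problem with matrix $S_k$ and datum $f=S_k\nabla\varphi-S\nabla z$. A constant depending only on the ellipticity bounds would give (11) as $k\to\infty$.

Next, put $Q=(S-I/2)^{1/2}$ and
$$a(x,\xi)=\tfrac12\xi+Q\,\pi(Q\xi),\qquad\pi(\xi)=\xi/\max(1,|\xi|).$$
This map satisfies (A)–(F) with $A=I/2$, and it equals $S\xi$ for $|\xi|\le1/2$. For small $t>0$, the function $t\varphi$ therefore solves (1) with $f=tS\nabla(\varphi-z)$ and $g=0$. All constant weights have $[\omega]_{A_p}=1$. If (2) held for them with $1$ in place of $\omega(\Omega)^{1/p}$, then letting the weight tend to infinity would again give (11).
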